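\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\md}{mod}
\newcommand{\Cntr}{\mathrm{Cnt}_{\mathrm r}}
\newcommand{\Obm}{\mathrm{Ob}_{\mathrm m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tU}{\widetilde U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bo}{\mathbin{\overline\otimes}}

\begin{document}

\title[Outer Conjugacy]{A Short Proof of the Classification of Outer Actions of a Discrete Amenable Group on Approximately Finite Dimensional Factors}
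\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katayama and Takesaki classified the outer actions of a countable discrete amenable group on an approximately finite dimensional factor by means of the modulus and the modular obstruction. We give a short proof of their theorem. It uses neither the classification of group actions nor the Huebschmann--Jones--Ratcliffe sequence, and it requires no intertwining estimates.

For completeness of the invariant, we let a Polish group act on the space of all realizations of a given obstruction cocycle. Ocneanu's two cohomology vanishing theorems for central sequences supply the two hypotheses of an elementary transitivity lemma. For existence, we write the cocycle directly into a crossed product by a free abelian group.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The study of homomorphisms from an amenable group into the outer automorphism group of an approximately finite dimensional (AFD) factor began with the work of Connes \cite{C1,C3}, Jones \cite{J2} and Ocneanu \cite{O} on semifinite factors. Katayama and Takesaki \cite{KtT} found the invariant needed in type III and completed the classification. The purpose of this article is to prove their theorem by a shorter route.

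Let $M$ be a separable factor with flow of weights $\{C,\R,\theta\}$. An \emph{outer action} of a discrete group $G$ on $M$ is a map $\alpha\colon G\to\Aut(M)$ such that $g\mapsto[\alpha_g]\in\Out(M)$ is a homomorphism. We do not require this homomorphism to be injective. Two outer actions are \emph{outer conjugate} if their homomorphisms are conjugate by an element of $\Out(M)$.

Attached to $\alpha$ are the normal subgroup $N=\alpha^{-1}(\Cntr(M))$, the modulus $\md(\alpha)\colon G/N\to\Aut_\theta(C)$, and the modular obstruction
\[
\Obm(\alpha)\in \mathrm H^{\mathrm{out}}_{\md(\alpha),\fs}(G\times\R,N,U(C)).
\]
The definitions are recalled in \S\S1--2. We write $\Inv(\alpha)=(N,\md(\alpha),\Obm(\alpha))$. An automorphism $\kappa\in\Aut_\theta(C)$ of the flow acts on such triples by transport of structure, denoted $\kappa_*$.

\begin{main}[Katayama--Takesaki]
{\rm i)} For any $G$ and $M$, the triple $\Inv(\alpha)$ depends only on the homomorphism $G\to\Out(M)$, and
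\[
\Inv(\sigma\alpha\sigma^{-1})=\md(\sigma)_*\Inv(\alpha),\qquad \sigma\in\Aut(M).
\]

{\rm ii)} Let $M$ be AFD and $G$ countable and amenable. If $\Inv(\beta)=\kappa_*\Inv(\alpha)$ for some $\kappa\in\Aut_\theta(C)$, then $\alpha$ and $\beta$ are outer conjugate. If $M$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$, the conjugating automorphism can be chosen with modulus $\kappa$.

{\rm iii)} Let $M$ and $G$ be as in {\rm ii)}. If $M$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$, every triple is the invariant of an outer action of $G$ on $M$. If $M$ is of type $\mathrm{II}_1$, the same is true of every triple with trivial modulus.
\end{main}

The restrictions in iii) are forced. All automorphisms of a factor of type $\mathrm{II}_1$ have trivial modulus. In type I the group $\Out(M)$ is trivial, so there is nothing to classify.

The original proof lifts an outer action to an action of a resolution group. It then establishes a modified Huebschmann--Jones--Ratcliffe exact sequence and invokes the classification of group actions \cite{KtST}. The simplest proof known to us is Masuda's, \cite[\S9]{M2} and \cite{M3}; see also the classification of modular kernels by Masuda and Tomatsu \cite[\S4]{MT}. It replaces \cite{KtST} by the intertwining method of Evans and Kishimoto \cite{EK}. This requires a quantitative cohomology vanishing lemma, derived from the Rohlin theorem. It also requires a two-sided induction in which finite sets of functionals and tolerances are chosen at each stage to make infinite products converge.

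We rely on the same background as Masuda, listed as (A)--(D) in \S1, but need neither the quantitative lemma nor these estimates. All realizations of a fixed obstruction cocycle form a metrizable space, on which a Polish group acts by conjugation and perturbation. Vanishing of $2$-cohomology in the central sequence algebra shows that every orbit is dense. Vanishing of $1$-cohomology shows that small group elements already move a point densely through a neighborhood of it. These two properties force transitivity, by a general lemma on Polish groups. For the models we use one group, depending only on $G/N$, whose relation subgroup is free abelian. The cocycle can then be prescribed on generators, and its defining identities are all that has to be checked.

Several ingredients have clear precedents. The passage to $G/N$ and the density argument of Lemma \ref{dense} follow \cite{M1}, \cite[\S4]{M2} and \cite{MT}, and Theorem \ref{unique} is essentially the AFD case of \cite[Theorem 4.3]{MT}. Lemma \ref{top} is an argument of the kind familiar from the open mapping theorem and Effros' theorem \cite{Ef}. A computation like that of Lemma \ref{local} is used in \cite[Lemma 2.5.6]{JT} and \cite[\S3]{M3} to study the symmetries of a single action. The group in \S4 is classical in group cohomology \cite{EM}, and twisted crossed products are the usual source of models \cite{J1,J2,M2}. Our contribution is to combine Lemmas \ref{top}--\ref{local} in place of the intertwining estimates, and to realize the modular obstruction directly.

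\section{Preliminary and Notations}

All von Neumann algebras, apart from central sequence algebras, have separable predual. Unitary groups carry the strong topology and automorphism groups the $u$-topology. Both are Polish groups.

\subsection*{The core}
We refer to \cite[Chapter XII]{T} and \cite{CT,FT}. The core $\{\tM,\theta,\tau\}$ of a von Neumann algebra $M$ satisfies $\tau\circ\theta_s=e^{-s}\tau$ and $\tM^\theta=M$. Its center is $C=M'\cap\tM$. Canonical extension identifies $\Aut(M)$ with the group of $\tau$-preserving automorphisms of $\tM$ commuting with $\theta$, and we use one letter for an automorphism and its extension. The modulus $\md(\sigma)=\sigma|_C$ lies in the group $\Aut_\theta(C)$ of automorphisms commuting with $\theta$.

We shall use that
\begin{equation}\label{cont}
(\sigma,a)\in\Aut(M)\times U(\tM)\longmapsto\sigma(a)\in U(\tM)\quad\text{is continuous.}
\end{equation}
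Indeed, fix a faithful normal state $\varphi$ and represent $\tM=M\rtimes_{\sigma^\varphi}\R$ on $L^2(\R,L^2(M))$. Then $\sigma$ is implemented by the unitary field $t\mapsto(D(\varphi\circ\sigma^{-1}):D\varphi)_{-t}^*U_\sigma$, where $U_\sigma$ is the standard implementation. Both factors depend strongly continuously on $\sigma$ \cite[\S IX.1]{T}.

Now let $M$ be a factor and $A=U(C)$. Let $\mathrm Z^1_\theta$ be the group of continuous $A$-valued $\theta$-cocycles and $\mathrm H^1_\theta$ its quotient by the coboundaries. The normalizer $\tU(M)$ of $M$ in $U(\tM)$ consists of those $u$ for which
\[
(\partial u)_s=\theta_s(u)u^*
\]
lies in $A$ for all $s$. The map $\partial\colon\tU(M)\to\mathrm Z^1_\theta$ is an equivariant surjective homomorphism with kernel $U(M)$. The automorphisms $\Ad u$, $u\in\tU(M)$, form the normal subgroup $\Cntr(M)$ of $\Aut(M)$, and $\Ad u=\id$ exactly when $u\in A$. Hence $j([\partial u])=[\Ad u]$ defines an isomorphism $j\colon\mathrm H^1_\theta\to\Cntr(M)/\Int(M)$, with
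\begin{equation}\label{equiv}
[\sigma]\,j(h)\,[\sigma]^{-1}=j(\md(\sigma)(h)),\qquad\sigma\in\Aut(M),\ h\in\mathrm H^1_\theta.
\end{equation}

\subsection*{Central sequences}
Fix a free ultrafilter $\omega$ on $\mathbb N$. All limits of sequences are taken along $\omega$. Call a sequence $(v_k)$ in $U(M)$ \emph{central} if $\Ad v_k\to\id$. Every unitary of the central sequence algebra $M_\omega$ is represented by such a sequence, and $(v_k)$, $(v_k')$ represent the same unitary if and only if $v_k^*v_k'\to1$. By \eqref{cont},
\begin{equation}\label{central}
v_ka_kv_k^*\to a\quad\text{if $(v_k)$ is central and $a_k\to a$ in $U(\tM)$.}
\end{equation}
A convergent sequence $(\sigma_k)$ in $\Aut(M)$ induces the automorphism $(v_k)\mapsto(\sigma_k(v_k))$ of $M_\omega$. An automorphism of $M$ is \emph{centrally trivial} if it induces the identity.

\subsection*{Results quoted}
Besides the above, we use the following four theorems.

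\medskip
(A) \emph{Structure} \cite[Chapter XII]{T}, \cite{CT,FT}. If a flow $\Theta$ on a von Neumann algebra $P$ scales a faithful normal semifinite trace by $e^{-s}$, then $P$, with this flow and trace, is the core of $P^\Theta$. In particular, if $P$ is AFD of type $\mathrm{II}_\infty$ and $\Theta$ is ergodic on its center, then $P^\Theta$ is an AFD factor of type $\mathrm{II}_\infty$ or III.

\medskip
(B) \emph{Classification of factors} \cite{C2,C4,Kr,H}. Injective von Neumann algebras are AFD. Two AFD factors of type $\mathrm{II}_\infty$ or III with conjugate flows of weights are isomorphic.

\medskip
(C) \emph{Automorphisms} \cite{C1}, \cite[Theorem 1]{KwST}. If $M$ is an AFD factor of type II or III, then $\Ker(\md)$ is the closure of $\Int(M)$, and $\Cntr(M)$ is the group of centrally trivial automorphisms.

\medskip
(D) \emph{Cohomology of central sequences} \cite[Lemma 5.7, Propositions 7.2 and 7.4]{O}. Let $M$ be as in (C) and let $Q$ be a countable amenable group. For $p\in Q$, let $\gamma_p\in\Aut(M_\omega)$ be induced by a convergent sequence in $\Aut(M)$. Assume that $\gamma_1=\id$ and that, for $p\ne1$, the limit of this sequence is not centrally trivial.
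\begin{itemize}
\item[(D1)] If $\gamma$ is an action and $u_p\gamma_p(u_q)=u_{pq}$ in $U(M_\omega)$, then $u_p=v\gamma_p(v^*)$ for some $v\in U(M_\omega)$.
\item[(D2)] Suppose that $z(p,q)\in U(M_\omega)$ satisfy $z(1,q)=z(p,1)=1$ and
\[
\gamma_p\gamma_q=\Ad z(p,q)\circ\gamma_{pq},\qquad\gamma_p(z(q,r))z(p,qr)=z(p,q)z(pq,r).
\]
Then $b_p\gamma_p(b_q)z(p,q)b_{pq}^*=1$ for some $b_p\in U(M_\omega)$ with $b_1=1$.
\end{itemize}

The next lemma is due to Sutherland and Takesaki \cite{ST}. It follows quickly from (A) and (B), so we include a proof.

\begin{lemma}\label{section}
If $M$ is an AFD factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$, then $\md\colon\Aut(M)\to\Aut_\theta(C)$ has a right inverse which is a homomorphism.
\end{lemma}

\begin{proof}
Let $R_\infty$ be the AFD factor of type $\mathrm{III}_1$. The core $P=C\bo\widetilde R_\infty$ of $C\bo R_\infty$ is AFD of type $\mathrm{II}_\infty$ with center $C$. Its dual flow $\vartheta$ fixes $C$ pointwise. For $\kappa\in\Aut(C)$, let $\bar\kappa$ be the canonical extension of $\kappa\otimes\id$ to $P$. Then $\kappa\mapsto\bar\kappa$ is a continuous homomorphism. Each $\bar\kappa$ preserves the trace, commutes with $\vartheta$ and restricts to $\kappa$ on $C$.

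The flow $\Theta_s=\overline{\theta_s}\circ\vartheta_s$ therefore scales the trace by $e^{-s}$ and restricts to $\theta$ on $C$. By (A) and (B), $P^\Theta\cong M$. For $\kappa\in\Aut_\theta(C)$, the automorphism $\bar\kappa$ commutes with $\Theta$, so it is an automorphism of $P^\Theta$ with modulus $\kappa$.
\end{proof}

\section{The Modular Obstruction}

As usual, cochains are normalized: they equal $1$ when one of their group arguments is $1$. Let $Q$ be a group and $m\colon Q\to\Aut_\theta(C)$ a homomorphism. A \emph{standard cocycle} is a pair of cochains $d\colon Q^2\to\mathrm Z^1_\theta$ and $c\colon Q^3\to A$ such that
\begin{align}
m_p(c(q,r,t))\,c(p,qr,t)\,c(p,q,r)&=c(pq,r,t)\,c(p,q,rt),\label{c1}\\
\theta_s(c(p,q,r))\,d_s(p,q)\,d_s(pq,r)&=c(p,q,r)\,m_p(d_s(q,r))\,d_s(p,qr).\label{c2}
\end{align}
In \cite{KtT} the pair is written as the single $3$-cocycle $m_p(d_s(q,r))c(p,q,r)$ on $Q\times\R$. We denote by $[d,c]$ its class modulo the pairs $(\partial f,\partial_Qf)$, where $f\colon Q^2\to A$ is a cochain and
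\[
(\partial_Qf)(p,q,r)=m_p(f(q,r))f(p,qr)f(p,q)^*f(pq,r)^*.
\]

For each normal subgroup $N$ of $G$, put $Q=G/N$ and fix a cross-section $\fs\colon Q\to G$ with $\fs(1)=1$. Set $\fn(p,q)=\fs(p)\fs(q)\fs(pq)^{-1}$.

\begin{definition}[\cite{KtT}]
The group $\mathrm H^{\mathrm{out}}_{m,\fs}(G\times\R,N,A)$ consists of the pairs $([d,c],\nu)$, with $\nu\in\Hom_G(N,\mathrm H^1_\theta)$ an equivariant homomorphism, such that
\begin{equation}\label{fiber}
[d(p,q)]=\nu(\fn(p,q)),\qquad p,q\in Q.
\end{equation}
A \emph{triple} consists of $N$, $m$ and an element of this group. For $\kappa\in\Aut_\theta(C)$, the map $\kappa_*$ keeps $N$ and replaces $m,d,c,\nu$ by $\kappa m\kappa^{-1},\kappa d,\kappa c,\kappa\nu$.
\end{definition}

\begin{definition}
A \emph{$Q$-system} on $M$ is a pair $x=(\alpha,w)$ of cochains $\alpha\colon Q\to\Aut(M)$ and $w\colon Q^2\to\tU(M)$ such that
\[
\alpha_p\alpha_q=\Ad w(p,q)\circ\alpha_{pq},\qquad\alpha_p\notin\Cntr(M)\ \text{ for }p\ne1.
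\]
Its \emph{data} $(m,d,c)$ are given by $m_p=\md(\alpha_p)$, $d(p,q)=\partial w(p,q)$ and
\begin{equation}\label{defc}
\alpha_p(w(q,r))\,w(p,qr)=c(p,q,r)\,w(p,q)\,w(pq,r).
\end{equation}
\end{definition}

By associativity, the two products of values of $w$ in \eqref{defc} implement the same automorphism. Hence $c(p,q,r)\in A$, and $c$ satisfies \eqref{c1}, as does the obstruction of any abstract kernel \cite{EM}. Applying $\partial$ to \eqref{defc} gives \eqref{c2}.

Let $\mathcal U$ be the group of cochains $u\colon Q\to U(M)$ under pointwise multiplication. For $u\in\mathcal U$ and $\sigma\in\Aut(M)$, put
\begin{align*}
u\cdot x&=\bigl(\Ad u_p\circ\alpha_p,\ u_p\alpha_p(u_q)w(p,q)u_{pq}^*\bigr),\\
\sigma\cdot x&=\bigl(\sigma\alpha_p\sigma^{-1},\ \sigma(w(p,q))\bigr).
\end{align*}
Then $(u,\sigma)\cdot x=u\cdot(\sigma\cdot x)$ is an action of $\mathcal U\rtimes\Aut(M)$ on $Q$-systems.

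\begin{lemma}\label{rules}
Let $x=(\alpha,w)$ have data $(m,d,c)$.

{\rm i)} The system $u\cdot x$ has the same data, and the data of $\sigma\cdot x$ are those of $x$ transported by $\md(\sigma)$.

{\rm ii)} For a cochain $f\colon Q^2\to A$, the system $(\alpha,fw)$ has data $(m,d\,\partial f,c\,\partial_Qf)$.

{\rm iii)} For $v\in U(M)$, we have $(\Ad v)\cdot x=(v\alpha_p(v^*))_p\cdot x$.
\end{lemma}

\begin{proof}
Passing to $u\cdot x$ changes neither $m$ nor $d$, because $U(M)$ commutes with $C$ and is the kernel of $\partial$. It multiplies both sides of \eqref{defc} by $u_p\alpha_p(u_q)\alpha_p\alpha_q(u_r)$ on the left and by $u_{pqr}^*$ on the right, so $c$ is unchanged too. The rest of i), and ii), are immediate. Assertion iii) follows from $\alpha_p\alpha_q(v^*)w(p,q)=w(p,q)\alpha_{pq}(v^*)$.
\end{proof}

Let $\alpha$ be an outer action of $G$. Since $\alpha_1$ is inner, we may take $\alpha_1=\id$. Put $N=\alpha^{-1}(\Cntr(M))$ and $\alpha_p=\alpha_{\fs(p)}$ for $p\in Q$, and define $\nu$ by $j(\nu(n))=[\alpha_n]$ for $n\in N$. Then
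\begin{equation}\label{recover}
[\alpha_{n\fs(p)}]=j(\nu(n))\,[\alpha_p],\qquad n\in N,\ p\in Q.
\end{equation}
Since $[\alpha_p][\alpha_q]=j(\nu(\fn(p,q)))[\alpha_{pq}]$, there is a cochain $w$ making $(\alpha_p,w)$ a $Q$-system, and its data satisfy \eqref{fiber}. The map $\nu$ is equivariant by \eqref{equiv}. One sets $\md(\alpha)=m$ and $\Obm(\alpha)=([d,c],\nu)$.

\begin{proof}[Proof of Theorem, {\rm i)}]
The cochain $w$ is unique up to an $A$-valued cochain, so $[d,c]$ is well defined by Lemma \ref{rules} ii). Clearly $N$ and $\nu$ depend only on the classes $[\alpha_g]$. The remaining assertions follow from Lemma \ref{rules} i) and \eqref{equiv}.
\end{proof}

\section{Outer Actions on an AFD Factor}

In this section $M$ is an AFD factor of type II or III, and $Q$ is a countable amenable group.

\begin{theorem}\label{unique}
If two $Q$-systems $x$ and $y$ on $M$ have the same data, then $y=u\cdot(\sigma\cdot x)$ for some $u\in\mathcal U$ and $\sigma\in\Ker(\md)$.
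\end{theorem}

Fix the data $(m,d,c)$, and let $X$ be the set of all $Q$-systems with these data. It is metrizable as a subspace of $\Aut(M)^Q\times U(\tM)^{Q\times Q}$. With the product topology,
\[
\Gamma=\mathcal U\rtimes\Ker(\md)
\]
is a Polish group. It acts on $X$ by Lemma \ref{rules} i), and the action is continuous by \eqref{cont}. We must prove that it is transitive. We use the following criterion, in which the space need not be complete.

\begin{lemma}\label{top}
Let a Polish group $\Gamma$ act continuously on a Hausdorff space $X$. Suppose that $\overline{Vx}$ is a neighborhood of $x$ for every $x\in X$ and every neighborhood $V$ of $1$ in $\Gamma$. Then $y\in\overline{\Gamma x}$ implies $y\in\Gamma x$.
\end{lemma}

\begin{proof}
If $V$ is open and $g\in V$, then $\overline{Vx}=\overline{(Vg^{-1})gx}$ is a neighborhood of $gx$. The same holds with $y$ in place of $x$. Hence, for open sets $V,W\subset\Gamma$,
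\[
\overline{Vx}\cap Wy\ne\emptyset\iff Vx\cap\overline{Wy}\ne\emptyset.
\]
Indeed, if $h\in W$ and $hy\in\overline{Vx}$, the neighborhood $\overline{Wy}$ of $hy$ must meet $Vx$; the converse is symmetric. Call such a pair $(V,W)$ \emph{linked}.

The left condition shows that a linked pair stays linked when $W$ is replaced by any open neighborhood of a suitable point of $W$. The right condition shows the same for $V$. Fix a complete metric on $\Gamma$. Starting from the linked pair $(\Gamma,\Gamma)$ and shrinking the two sets in turn, we obtain linked pairs $(V_k,W_k)$ with diameters tending to $0$, such that $\overline{V_{k+1}}\subset V_k$ and $\overline{W_{k+1}}\subset W_k$.

These sets shrink to points $g$ and $h$. If $gx$ and $hy$ had disjoint open neighborhoods, these would contain $V_kx$ and $W_ky$ for large $k$, and $(V_k,W_k)$ would not be linked. So $gx=hy$.
\end{proof}

\begin{lemma}\label{dense}
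For every $x\in X$, the set $\mathcal U\cdot x$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $y=(\beta,w)\in X$. The automorphisms of $x$ and $y$ have the same moduli. So (C) gives systems $x^k=(\alpha^k,w^k)\in\mathcal U\cdot x$ with $\alpha^k_p\to\beta_p$ for every $p$. Put
\[
z^k(p,q)=w^k(p,q)w(p,q)^*.
\]
This unitary belongs to $M$, because $\partial w^k=d=\partial w$. Moreover,
\[
\Ad z^k(p,q)=\alpha^k_p\alpha^k_q(\alpha^k_{pq})^{-1}\circ(\beta_p\beta_q\beta_{pq}^{-1})^{-1}\to\id,
\]
so the sequence represents a unitary $z(p,q)\in M_\omega$. Let $\gamma_p\in\Aut(M_\omega)$ be induced by $(\alpha^k_p)_k$. Since $\Ad w(p,q)$ is centrally trivial, $\gamma_p\gamma_q=\Ad z(p,q)\circ\gamma_{pq}$.

Substituting $w^k=z^kw$ in the identity \eqref{defc} for $x^k$ gives
\[
\alpha^k_p(z^k(q,r))\,z^k(p,qr)\,a_k=z^k(p,q)\,z^k(pq,r)\,a_k',
\]
where, by \eqref{cont} and \eqref{central},
\begin{align*}
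a_k&=\Ad z^k(p,qr)^*\bigl(\alpha^k_p(w(q,r))\bigr)\,w(p,qr)\to\beta_p(w(q,r))\,w(p,qr),\\
a_k'&=c(p,q,r)\Ad z^k(pq,r)^*\bigl(w(p,q)\bigr)\,w(pq,r)\to c(p,q,r)\,w(p,q)\,w(pq,r).
\end{align*}
The two limits agree, by \eqref{defc} for $y$. Thus $a_k'a_k^*\to1$, which means that
\[
\gamma_p(z(q,r))z(p,qr)=z(p,q)z(pq,r).
\]

By (C), $\beta_p$ is not centrally trivial for $p\ne1$. So (D2) gives $b^k\in\mathcal U$ such that each sequence $(b^k_p)_k$ is central and
\[
b^k_p\,\alpha^k_p(b^k_q)\,z^k(p,q)\,(b^k_{pq})^*\to1.
\]
The automorphisms of $b^k\cdot x^k$ still converge to the $\beta_p$. Its unitaries are
\[
\bigl(b^k_p\,\alpha^k_p(b^k_q)\,z^k(p,q)\,(b^k_{pq})^*\bigr)\cdot\bigl(b^k_{pq}\,w(p,q)\,(b^k_{pq})^*\bigr),
\]
and these converge to $w(p,q)$ by \eqref{central}. Hence $b^k\cdot x^k\to y$.
\end{proof}

\begin{lemma}\label{local}
If $x\in X$ and $V$ is a neighborhood of $1$ in $\Gamma$, then $\overline{Vx}$ is a neighborhood of $x$.
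\end{lemma}

\begin{proof}
Otherwise $x=(\alpha,w)$ lies in the closure of the open set $X\setminus\overline{Vx}$. By Lemma \ref{dense}, there are then $u^k\in\mathcal U$ with
\[
u^k\cdot x\to x,\qquad u^k\cdot x\notin Vx\quad\text{for all }k.
\]
Since $\Ad u^k_p\circ\alpha_p\to\alpha_p$, each sequence $(u^k_p)_k$ is central. We also have $u^k_p\alpha_p(u^k_q)w(p,q)(u^k_{pq})^*\to w(p,q)$, so \eqref{central} gives
\[
u^k_p\,\alpha_p(u^k_q)\,(u^k_{pq})^*\to1.
\]
By (C), the $\alpha_p$ induce an action of $Q$ on $M_\omega$ to which (D1) applies, and we have just seen that $(u^k_p)_k$ is a $1$-cocycle for it. Hence there is a central sequence $(v_k)$ with
\[
e^k_p:=u^k_p\,\alpha_p(v_k)\,v_k^*\to1,\qquad p\in Q.
\]
By Lemma \ref{rules} iii), $u^k\cdot x=(e^k,\Ad v_k)\cdot x$. But $(e^k,\Ad v_k)\to1$ in $\Gamma$, so $u^k\cdot x\in Vx$ for some $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
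Lemma \ref{dense} gives $y\in\overline{\Gamma x}$. Lemmas \ref{local} and \ref{top} then give $y\in\Gamma x$.
\end{proof}

\begin{proof}[Proof of Theorem, {\rm ii)}]
We first reduce to $\kappa=\id$. In types $\mathrm{II}_\infty$ and III, conjugate $\alpha$ by an automorphism of modulus $\kappa$, which exists by Lemma \ref{section}. In type $\mathrm{II}_1$, the flow of weights is translation on $\R$, so $\mathrm H^1_\theta$ is trivial. Thus $\nu$ is trivial and $[d,c]$ has a representative with $d=1$. For this representative $c$ is scalar, by \eqref{c2}. The modulus is trivial as well, so $\kappa_*$ fixes the invariant.

Now let $\Inv(\alpha)=\Inv(\beta)$. By Lemma \ref{rules} ii), we can choose the $Q$-systems of $\alpha$ and $\beta$ so that they have the same data. Theorem \ref{unique} gives $\sigma\in\Ker(\md)$ with $[\beta_p]=[\sigma\alpha_p\sigma^{-1}]$ for all $p\in Q$. By \eqref{equiv}, $[\sigma]$ commutes with every $j(\nu(n))$. So \eqref{recover} yields $[\beta_g]=[\sigma\alpha_g\sigma^{-1}]$ for all $g\in G$.
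\end{proof}

\section{Model Construction}

\begin{theorem}\label{model}
Let $M$ be an AFD factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$, and let $Q$ be a countable group. For every homomorphism $m\colon Q\to\Aut_\theta(C)$ and every standard cocycle $(d,c)$, there is a $Q$-system on $M$ with data $(m,d,c)$.
\end{theorem}

\begin{proof}
\emph{The group.} Let $F$ be the free group on symbols $\hat p$, $p\in Q\setminus\{1\}$, and put $\hat1=1$. Let $K$ be the kernel of the natural map $F\to Q$. Set
\[
H=F/[K,K],\qquad L=K/[K,K],\qquad\ell(p,q)=\hat p\,\hat q\,\widehat{pq}^{\,-1}\in L.
\]
By Schreier's theorem, applied to the transversal $\{\hat p\}$, the group $L$ is free abelian with basis $\{\ell(p,q):p,q\ne1\}$. The remaining $\ell(p,q)$ equal $1$. Associativity in $H$ gives
\begin{equation}\label{assoc}
\hat p\,\ell(q,r)\,\hat p^{-1}=\ell(p,q)\,\ell(pq,r)\,\ell(p,qr)^{-1}.
\end{equation}

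\emph{The algebra.} Let $\rho$ be an action of $H$ on the AFD $\mathrm{II}_1$ factor $R$ with $\rho_h$ outer for $h\ne1$, for instance the shift on $\overline{\bigotimes}_HR$. Let $\lambda(h)$ denote the canonical unitaries of $R\rtimes_\rho H$. They normalize $R\rtimes_\rho L$. Put
\[
P=\tM\bo(R\rtimes_\rho L)=(\tM\bo R)\rtimes L,\qquad w(p,q)=\lambda(\ell(p,q))\in P.
\]
The algebra $P$ is of type $\mathrm{II}_\infty$, with trace $\tau\otimes\mathrm{tr}$. It is AFD because $L$ is abelian, and it is generated by $\tM\bo R$ and the $w(p,q)$.

Suppose that $h\in H$ and $a\in P$ satisfy $\rho_h(b)a=ab$ for all $b\in R$. The Fourier coefficients $a_l\in\tM\bo R$, $l\in L$, then satisfy $\rho_h(b)a_l=a_l\rho_l(b)$. Slicing by functionals on $\tM$ and using outerness, we find that $a_l=0$ for $l\ne h$, and that $a_h\in\tM\otimes1$ if $h\in L$. Taking $h=1$ and $h=\hat p$, we conclude:
\begin{itemize}
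\item[a)] the center of $P$ is $C$;
\item[b)] for $p\ne1$, no inner automorphism of $P$ agrees with $\rho_{\hat p}$ on $R$.
\end{itemize}

Every homomorphism $\chi\colon L\to A$ defines an automorphism of $P$ that fixes $\tM\bo R$ and sends $\lambda(l)$ to $\chi(l)\lambda(l)$. It is implemented by the diagonal unitary $\bigoplus_l\chi(l)$ in the regular representation. It preserves the trace, since it does not change the Fourier coefficient at $1$. As $L$ is free abelian, the values $\chi(\ell(p,q))$ may be any $A$-valued cochain.

\emph{The automorphisms.} By Lemma \ref{section}, there is an action $\gamma$ of $Q$ on $M$ with modulus $m$. The automorphisms $\alpha^0_p=\gamma_p\otimes\Ad\lambda(\hat p)$ of $P$ satisfy $\alpha^0_p\alpha^0_q=\Ad w(p,q)\circ\alpha^0_{pq}$. By \eqref{assoc},
\[
\alpha^0_p(w(q,r))=w(p,q)w(pq,r)w(p,qr)^*.
\]
Compose $\theta_s\otimes\id$ and $\alpha^0_p$ with automorphisms of the kind just described. We obtain automorphisms $\Theta_s$ and $\alpha_p$ of $P$ which agree on $\tM\bo R$ with $\theta_s\otimes\id$ and $\alpha^0_p$ respectively, and which satisfy
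\begin{equation}\label{twist}
\Theta_s(w(q,r))=d_s(q,r)\,w(q,r),\qquad\alpha_p(w(q,r))=c(p,q,r)\,\alpha^0_p(w(q,r)).
\end{equation}
Here $\alpha_p$ preserves the trace and $\Theta_s$ scales it by $e^{-s}$. The map $s\mapsto\Theta_s$ is continuous, because the diagonal unitaries depend strongly continuously on $s$. We claim that
\[
\Theta_s\Theta_{s'}=\Theta_{s+s'},\qquad\Theta_s\alpha_p=\alpha_p\Theta_s,\qquad\alpha_p\alpha_q=\Ad w(p,q)\circ\alpha_{pq}.
\]
All three relations are clear on $\tM\bo R$, so we test them on the remaining generators. The first holds because $d(q,r)\in\mathrm Z^1_\theta$. The two sides of the second send $w(q,r)$ to $\alpha^0_p(w(q,r))$ multiplied by
\[
\theta_s(c(p,q,r))\,d_s(p,q)\,d_s(pq,r)\,d_s(p,qr)^*\quad\text{and}\quad m_p(d_s(q,r))\,c(p,q,r)
\]
respectively. These agree by \eqref{c2}. The two sides of the third send $w(r,t)$ to $\alpha^0_p\alpha^0_q(w(r,t))$ multiplied by
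\[
m_p(c(q,r,t))\,c(p,q,r)\,c(p,qr,t)\,c(p,q,rt)^*\quad\text{and}\quad c(pq,r,t)
\]
respectively. These agree by \eqref{c1}.

\emph{The factor.} By (A) and a), $P$ is the core of the AFD factor $M_1=P^\Theta$, which is of type $\mathrm{II}_\infty$ or III and has flow of weights $\{C,\R,\theta\}$. Each $\alpha_p$ is the canonical extension of an automorphism of $M_1$ with modulus $m_p$. By b), $\alpha_p\notin\Cntr(M_1)$ for $p\ne1$. By \eqref{twist}, $w(p,q)\in\tU(M_1)$, and $(\alpha,w)$ is a $Q$-system on $M_1$ with data $(m,d,c)$.

Finally, (B) gives an isomorphism $M_1\to M$. By Lemma \ref{section}, we may compose it with an automorphism of $M$ so that it induces the identity on $C$. It then carries $(\alpha,w)$ to the required system.
\end{proof}

\begin{proof}[Proof of Theorem, {\rm iii)}]
Let $(N,m,([d,c],\nu))$ be a triple. Suppose first that $M$ is of type $\mathrm{II}_\infty$ or III, and take a $Q$-system $(\alpha,w)$ with data $(m,d,c)$. Extend $\alpha$ to $G$ by putting $\alpha_{\fs(p)}=\alpha_p$ and choosing the other $\alpha_{n\fs(p)}$ in the classes prescribed by \eqref{recover}. By \eqref{equiv}, \eqref{fiber} and the equivariance of $\nu$,
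\begin{align*}
[\alpha_{n\fs(p)}][\alpha_{n'\fs(q)}]
&=j\bigl(\nu(n)\,m_p(\nu(n'))\,[d(p,q)]\bigr)[\alpha_{pq}]\\
&=j\bigl(\nu(n\,\fs(p)n'\fs(p)^{-1}\,\fn(p,q))\bigr)[\alpha_{pq}]
=[\alpha_{n\fs(p)n'\fs(q)}].
\end{align*}
So $\alpha$ is an outer action. Since $\alpha_{n\fs(p)}\in\Cntr(M)$ exactly when $p=1$, its invariant is the given triple.

Suppose now that $M$ is of type $\mathrm{II}_1$ and $m$ is trivial. Realize the triple on $M\bo B(\ell^2)$, which has the same flow of weights. The map $\sigma\mapsto\sigma\otimes\id$ identifies $\Out(M)$ with the group of classes of trace-preserving automorphisms of $M\bo B(\ell^2)$, that is, of those with trivial modulus. Up to inner automorphisms, the outer action obtained is therefore $\alpha\otimes\id$ for an outer action $\alpha$ on $M$. Using $w\otimes1$ in \eqref{defc}, we see that $\Inv(\alpha)=\Inv(\alpha\otimes\id)$.
\end{proof}

\begin{remark}
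By \eqref{recover}, the homomorphism $G\to\Out(M)$ is injective if and only if $\nu$ is. The proofs also use less about $G$ than was assumed. Part ii) needs only that $G/N$ be countable and amenable, and part iii) only that $G/N$ be countable.
\end{remark}

\end{document}
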